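\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\JD}{JD}
\DeclareMathOperator{\rank}{rank}

\newcommand{\nid}{\noindent}
\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
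\newcommand{\piet}{\pi_1^{\textup{\'et}}}

\begin{document}

\title{\textbf{Isospectral Riemann surfaces with non-isogenous Jacobians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid D.~Prasad and Rajan conjectured that isospectral compact Riemann surfaces have isogenous Jacobians, up to conjugation by an automorphism of $\C$. We disprove this conjecture in three ways. First, we give arbitrarily large sets of isospectral hyperbolic surfaces, defined over number fields, in which every pair is a counterexample. Second, we show that the size of such sets is super-polynomial along a sequence of genera. Third, we give an isospectral pair of genus $81$ whose Jacobians have endomorphism rings of different ranks.
\end{abstract}

\nid keywords: \emph{Heisenberg group, isogeny, Jacobian, real curve, Sunada's method.}\smallskip

\nid MSC code: 58J53, 14H40, 11G30

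\section{Introduction and main results}

\nid Let $M$ be a compact connected Riemann surface of genus at least two, equipped with its hyperbolic metric, and let $J(M)$ be its Jacobian. Two such surfaces are \emph{isospectral} if their Laplacians have the same eigenvalues with the same multiplicities, or equivalently if they have the same Selberg zeta function. By a theorem of Tate \cite{Tate}, curves over a finite field with the same zeta function have isogenous Jacobians. D.~Prasad and Rajan \cite{PrasadRajan} proposed an archimedean analogue of this theorem (see also the survey \cite{Rajan}). To state it, we call complex abelian varieties $A,A'$ \emph{Galois isogenous} if $A^\sigma$ is isogenous to $A'$ for some field automorphism $\sigma$ of $\C$.

\begin{conj}[Prasad--Rajan]
Isospectral compact Riemann surfaces have Galois isogenous Jacobians.
\end{conj}

\nid Some conjugation has to be allowed, as a surface and its mirror image are isometric. Prasad and Rajan verified the conjecture for the examples of Vign\'eras \cite{Vigneras} and for the examples given by Sunada's method \cite{Sunada} applied to a group of holomorphic automorphisms. Gordon, Makover, and Webb \cite{GMW} studied the isogenies in the second case by means of transplantation, and Prasad \cite{Prasad} found Sunada pairs whose Jacobians are even isomorphic as unpolarized varieties. Recently, Katz and McReynolds \cite{KatzMcReynolds} showed that, under mild conditions on the level, every surface isospectral to a principal congruence surface comes from the construction of Vign\'eras.\smallskip\smallskip

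\nid Our first result shows that one spectrum can carry any number of unrelated Jacobians.

\begin{thm}\label{Sets}
For every $n$, there exist $n$ mutually isospectral closed hyperbolic Riemann surfaces, all defined over $\Qb$, no two of which have Galois isogenous Jacobians.
\end{thm}

\begin{cor}\label{False}
The Prasad--Rajan conjecture is false, even for hyperbolic metrics on curves defined over number fields.
\end{cor}

\nid To our knowledge, no counterexample was known before. Since Theorem \ref{Sets} excludes every $\sigma$, it also rules out the versions of the conjecture that place further conditions on $\sigma$.\smallskip\smallskip

\nid Let $\JD(g)$ denote the largest size of a set of mutually isospectral closed hyperbolic Riemann surfaces of genus $g$ in which no two Jacobians are Galois isogenous. The conjecture predicts $\JD(g)=1$. Our second result gives a super-polynomial lower bound.

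\begin{thm}\label{Growth}
There is a strictly increasing sequence $\set{g_m}$ such that, for every $c<1/16$ and all sufficiently large $m$,
\[ \JD(g_m) \geq g_m^{\,c\log_2 g_m}. \]
\end{thm}

\nid This is the same type of growth that Brooks, Gornet, and Gustafson \cite{BGG} obtained for isospectral surfaces that are only required to be non-isometric.\smallskip\smallskip

\nid Theorems \ref{Sets} and \ref{Growth} are proved by counting, and so they do not name an invariant that separates the Jacobians. Our last result does.

\begin{thm}\label{Endomorphisms}
There exist two isospectral closed hyperbolic Riemann surfaces of genus $81$, defined over $\Qb$, whose Jacobians have endomorphism rings of different ranks.
\end{thm}

\nid The method comes from McReynolds \cite{McReynolds}. He used the twisted horizontal subgroups of a Heisenberg group over $\F_q$, which go back to \cite{BGG}, to produce isospectral locally symmetric manifolds. When $\F_q$ has large degree over its prime field, the number of twists is super-polynomial in $q$. The number of covers that the commensurator can identify with a given one is only polynomial in $q$, and so most of the covers are distinct. We run this argument with $\Aut(\C)$ in place of the commensurator. The twists change the Jacobian because we let half of the Heisenberg group act anti-holomorphically.\smallskip\smallskip

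\nid One weaker statement survives. In our examples, the product of $J(M)$ with its complex conjugate is constant up to isogeny (Proposition \ref{Survives}). We do not know whether the spectrum always determines this product up to Galois isogeny.

\paragraph{Notation.}

We write $A\sim A'$ when $A$ and $A'$ are isogenous, and we view $\Qb$ as a subfield of $\C$. Throughout, $m\geq 2$ is an integer, $q=2^m$, and $\Tr\colon \F_q\to\F_2$ is the trace.

\section{Sunada's method and orientation}

\nid This section contains all of the finite group theory that we need.

\paragraph{1. Sunada's theorem.}

Subgroups $H,H'$ of a finite group $G$ are \emph{almost conjugate} if each conjugacy class of $G$ meets them in the same number of elements. We use Sunada's theorem \cite{Sunada} in the following standard form.

\begin{thm}[Sunada]\label{SunadaTheorem}
Let a finite group $G$ act by isometries on a closed Riemannian manifold $X$. If $H,H'$ are almost conjugate subgroups of $G$ that act freely, then $X/H$ and $X/H'$ are isospectral.
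\end{thm}

\nid Indeed, the multiplicity of an eigenvalue on $X/H$ is the average over $H$ of the character of the corresponding eigenspace on $X$. Nothing here requires $G$ to preserve orientation, a freedom that was used in \cite{BerardWebb} to study orientability. In contrast, only the orientation preserving elements of $G$ act on the holomorphic differentials of a Riemann surface.

\paragraph{2. Heisenberg groups in characteristic two.}

Let $N$ be the group of upper triangular unipotent $3\times 3$ matrices over $\F_q$. We write its elements as triples, with
\[ (x,y,z)(x',y',z') = (x+x',\,y+y',\,z+z'+xy'). \]
A direct computation gives
\begin{equation}\label{Conjugation}
(x',y,z')\,(x,0,z)\,(x',y,z')^{-1} = (x,0,z+xy).
\end{equation}
Let $\vp$ be the automorphism of $N$, of order $m$, that squares each coordinate, and set
\[ G = N \rtimes \langle \vp \rangle. \]
For each $\F_2$--linear map $f\colon \F_q\to\F_q$, we have the \emph{twisted horizontal subgroup}
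\[ H_f = \set{(x,0,f(x)) ~:~ x\in\F_q}. \]
By (\ref{Conjugation}), the element $(x,0,f(x))$ is conjugate in $N$ to $(x,0,0)$. This proves the following fact from \cite{BGG} and \cite{McReynolds}.

\begin{lemma}\label{AlmostConjugate}
The subgroups $H_f$ are pairwise almost conjugate in $G$.
\end{lemma}

\paragraph{3. The subgroup of index two.}

As the trace is invariant under squaring, the map $(x,y,z)\vp^i \mapsto \Tr(y)$ is a homomorphism of $G$ onto $\F_2$. Its kernel $G^+$ has order $mq^3/2$ and contains every $H_f$. Later, $G^+$ will be the group of elements of $G$ that act holomorphically.\smallskip\smallskip

\nid Fix $\theta\in\F_q$ whose Galois conjugates form a basis of $\F_q$ over $\F_2$. Then $\Tr(\theta)=1$. Set
\[ u=(\theta,0,0), \qquad v=(0,\theta,0), \]
so that $v$ is an involution outside $G^+$.

\begin{lemma}\label{Generators}
The group $G^+$ is generated by $\vp$, $u$, $v\vp v$, and $vuv$.
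\end{lemma}

\begin{proof}
The conjugates of $u$ and $v$ under $\langle\vp\rangle$ generate all elements $(x,0,0)$ and $(0,y,0)$, and these generate $N$. Thus $\vp,u,v$ generate $G$. The four listed elements generate a subgroup of $G^+$ that is normalized by $v$ and, together with $v$, generates $G$. It therefore has index at most two in $G$.
\end{proof}

\nid For a subgroup $H$ of $G^+$, let $\chi_H$ be the permutation character of $G^+$ on $G^+/H$. We abbreviate $\chi_{H_f}$ to $\chi_f$. For $x\in\F_q^\times$ and $\delta=\pm 1$, define
\[ e_f(x) = (-1)^{\Tr(f(x)/x)}, \qquad S_f(x) = \sum_{i=0}^{m-1} e_f\big(x^{2^i}\big), \]
\[ C(x,\delta) = \set{ (x',0,z) ~:~ x' \text{ is Galois conjugate to } x,\ (-1)^{\Tr(z/x')}=\delta }. \]

\begin{lemma}\label{Character}
We have $\chi_f(1)=mq^2/2$ and
\[ \chi_f(h) = \frac{q}{2}\big(m+\delta S_f(x)\big) \quad \text{for } h\in C(x,\delta). \]
At all other elements of $G^+$, the character $\chi_f$ vanishes.
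\end{lemma}

\begin{proof}
By (\ref{Conjugation}), conjugating $(x,0,z)$ by $N\cap G^+$ adds to $z/x$ an arbitrary element of trace zero. Conjugating by $\vp$ squares both $x$ and $z/x$. Hence $C=C(x,\delta)$ is a single conjugacy class of $G^+$, and every non-trivial element of $H_f$ lies in such a class. If $x$ has $d$ Galois conjugates, then
\[ \abs{C} = \frac{dq}{2}, \qquad \abs{H_f\cap C} = \frac{d}{2m}\big(m+\delta S_f(x)\big). \]
The lemma follows, since the value of $\chi_f$ on any conjugacy class $C$ is $\abs{G^+}\abs{H_f\cap C}/(\abs{H_f}\abs{C})$.
\end{proof}

\nid Although the subgroups $H_f$ are all almost conjugate in $G$, few of them remain so in $G^+$.

\begin{prop}\label{ManyCharacters}
Let $m\geq 24$ and $r=\lfloor m/4\rfloor$. Then at least $q^r/m$ of the characters $\chi_f$ are distinct.
\end{prop}

\begin{proof}
For $a=(a_1,\dots,a_r)\in\F_q^r$, set
\[ f_a(x)=\sum_{j=1}^r a_jx^{2^j}, \qquad P_a(x)=\sum_{j=1}^r a_jx^{2^j-1}, \qquad E_a(x)=(-1)^{\Tr P_a(x)}. \]
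Then $E_a$ agrees with $e_{f_a}$ on $\F_q^\times$, and $E_a(0)=1$. Weil's bound \cite[Theorem 5.38]{LN} states that $\big\vert\sum_{x\in\F_q}(-1)^{\Tr P(x)}\big\vert\leq (d-1)\sqrt q$ for every polynomial $P$ of odd degree $d$. If $a\neq a'$, then $P_a+P_{a'}$ has odd degree less than $2^r\leq q^{1/4}$. Therefore
\begin{equation}\label{Weil}
\Big\vert \sum_{x\in\F_q} E_a(x)E_{a'}(x) \Big\vert \leq q^{3/4} \qquad (a\neq a').
\end{equation}
For $i$ modulo $m$, let $a^{(i)}$ be obtained by raising each entry of $a$ to the power $2^i$. Then $E_a(x^{2^i})=E_{a^{(-i)}}(x)$. Suppose that $\chi_{f_a}=\chi_{f_{a'}}$. Lemma \ref{Character} gives the identity
\[ \sum_{i=0}^{m-1} E_{a^{(i)}} = \sum_{i=0}^{m-1} E_{a'^{(i)}} \]
of functions on $\F_q$. Multiply it by $E_a$ and sum over $\F_q$. By (\ref{Weil}), the left side is at least $q-mq^{3/4}$. If $a$ is none of the $a'^{(i)}$, the right side is at most $mq^{3/4}$. This is impossible, as $q^{1/4}>2m$ for $m\geq 24$. Hence each character arises from at most $m$ values of $a$.
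\end{proof}

\paragraph{4. Broad plan.}

We will make $G$ act on a Riemann surface $X$ so that $G^+$ acts freely and holomorphically, $v$ acts anti-holomorphically, and $B=X/G^+$ has genus six. The quotients $X/H_f$ are then isospectral. Two tasks remain. The first is to show that different characters $\chi_f$ give non-isogenous Jacobians. For a suitably general $B$, we read the character off from the action of Dehn twists on cohomology. The second is to control $\Aut(\C)$. We choose $B$ over a number field of bounded degree. Since the genus of $B$ is also bounded, each $X/H_f$ then has only $q^{O(1)}$ conjugates. We adjoined $\vp$ to $N$ for this reason: it bounds the number of generators, and hence the genus of $B$, independently of $m$.

\section{Covers of a doubled surface}

\nid In this section we construct $X$ topologically. The device of keeping a handle over which the cover is trivial is borrowed from Grunewald, Larsen, Lubotzky, and Malestein \cite{GLLM}.

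\paragraph{1. The cover.}

Let $\Sigma$ be a compact oriented surface of genus three with one boundary component. Let $B$ be its double, a closed surface of genus six, and let $\tau$ be the reflection of $B$ in $\partial\Sigma$. Fix $b\in\partial\Sigma$ and set $\pi=\pi_1(B,b)$. Take standard generators $\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3$ of $\pi_1(\Sigma,b)$, and put $\alpha_{i+3}=\tau(\alpha_i)$ and $\beta_{i+3}=\tau(\beta_i)$. The group $\pi$ is generated by these twelve elements, with the single relation
\[ \prod_{i=1}^3[\alpha_i,\beta_i] = \prod_{i=4}^6[\alpha_i,\beta_i]. \]
Define $\rho\colon\pi\to G^+$ by sending every $\beta_i$ to $1$ and setting
\[ \rho(\alpha_1)=\vp, \quad \rho(\alpha_2)=u, \quad \rho(\alpha_3)=1, \quad \rho(\alpha_{i+3})=v\rho(\alpha_i)v \quad (i=1,2,3). \]
By Lemma \ref{Generators}, the homomorphism $\rho$ is surjective. By construction, it extends to a surjection
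\begin{equation}\label{Extension}
\pi\rtimes\langle\tau\rangle \longrightarrow G, \qquad \tau\longmapsto v,
\end{equation}
with the same kernel. Let $X\to B$ be the regular cover with group $G^+$ defined by $\rho$. We write $M_H=X/H$ for a subgroup $H$ of $G^+$, and $M_f=X/H_f$. Each $M_f$ covers $B$ with degree $mq^2/2$, and so has genus
\begin{equation}\label{Genus}
g_m = 1+\tfrac{5}{2}mq^2.
\end{equation}

\begin{prop}\label{Isospectral}
Give $B$ a complex structure for which $\tau$ is anti-holomorphic. Then the hyperbolic surfaces $M_f$ are mutually isospectral.
\end{prop}

\begin{proof}
The map $\tau$ is an isometry of the hyperbolic metric on $B$, and it fixes $b$. Hence $\pi\rtimes\langle\tau\rangle$ acts by isometries on the universal cover. By (\ref{Extension}), the group $G$ acts by isometries on $X$, with $G^+$ acting freely as the deck group. Now apply Lemma \ref{AlmostConjugate} and Theorem \ref{SunadaTheorem}.
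\end{proof}

\paragraph{2. Simple closed curves.}

The next lemma realizes every element of $G^+$ as the monodromy of a simple closed curve.

\begin{lemma}\label{SimpleCurve}
For each $h\in G^+$, there is a non-separating simple closed curve $\gamma$ in $B$, missing $b$, such that the monodromy of $\gamma$ is conjugate to $h$ and the preimage of $B\smallsetminus\gamma$ in $X$ is connected.
\end{lemma}

\begin{proof}
Represent $\alpha_3$ and $\beta_3$ by simple closed curves in the third handle that meet once. Cut $B$ along $\beta_3$ and collapse the two new boundary circles to points $p_1,p_2$. We obtain a closed surface $B'$ of genus five, in which $\alpha_3$ has become an arc $\eta_0$ from $p_1$ to $p_2$. Since $\rho(\beta_3)=1$, the cover $X$ induces an unramified $G^+$--cover of $B'$. This cover is connected, because the other five handles lie in $B'$ and already carry generators of $G^+$. So there is a loop $w$ in $B'\smallsetminus\set{p_1}$, based at $p_2$, whose monodromy is conjugate to $h$.

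Push $p_2$ once around $w$ by an isotopy of $B'$ that fixes $p_1$. This carries $\eta_0$ to an embedded arc $\eta$ that is homotopic in $B'$ to $\eta_0w$, relative to its endpoints. After regluing, $\eta$ closes up to a simple closed curve $\gamma$, which we may take to miss $b$. It meets $\beta_3$ once and so is non-separating. As $\rho(\alpha_3)=\rho(\beta_3)=1$, its monodromy is conjugate to that of $w$.

Finally, the connected surface $B\smallsetminus\gamma$ contains the complement in $B'$ of a disc neighborhood of $\eta$. The fundamental group of that complement surjects onto $\pi_1(B')$. Hence the preimage of $B\smallsetminus\gamma$ in $X$ is connected.
\end{proof}

\paragraph{3. Dehn twists.}

Let $T$ be the Dehn twist about such a curve $\gamma$, supported in an annulus that misses $b$. If $k$ is a positive multiple of $\abs{G^+}$, then $T^k$ has a lift to $M_H$ that is the identity outside the preimage of the annulus. We denote by $T_{H,k}$ the action of this lift on $H^1(M_H,\Q)$.

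\begin{lemma}\label{Rank}
For $h$ and $\gamma$ as in Lemma \ref{SimpleCurve}, and for every subgroup $H$ of $G^+$,
\[ \rank(T_{H,k}-1) = \frac{1}{\abs{\langle h\rangle}}\sum_{h'\in\langle h\rangle}\chi_H(h'). \]
\end{lemma}

\begin{proof}
The right side is the number $t$ of orbits of $\langle h\rangle$ on $G^+/H$. It is also the number of components $\gamma_1,\dots,\gamma_t$ of the preimage of $\gamma$ in $M_H$. Let $d_j$ be the degree of $\gamma_j\to\gamma$. The lift of $T^k$ is the product of the $(k/d_j)$--th powers of the Dehn twists about the $\gamma_j$. For a suitable sign convention on the intersection form, it acts on $H_1(M_H,\Q)$ by
\[ \xi \longmapsto \xi + \sum_{j=1}^t \frac{k}{d_j}\,(\xi\cdot\gamma_j)\,\gamma_j \]
(see \cite[Chapter 6]{FarbMargalit}). The complement of $\gamma_1\cup\dots\cup\gamma_t$ is connected, and so these curves are linearly independent in homology. It follows that $\xi\mapsto(\xi\cdot\gamma_j)_j$ maps onto $\Q^t$, and that the displayed map differs from the identity by a map of rank $t$. The rank on cohomology is the same.
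\end{proof}

\section{Base curves over number fields}

\nid In this section we choose the complex structure on $B$.

\begin{prop}\label{BaseCurve}
There is a constant $D$ such that, for every $m\geq 2$, the surface $B$ has a complex structure with the following properties.
\begin{itemize}
\item[(a)] The map $\tau$ is anti-holomorphic.
\item[(b)] The curve $B$ is defined over a number field of degree at most $D$.
\item[(c)] For any subgroups $H_1,\dots,H_n$ and $H_1',\dots,H'_{n'}$ of $G^+$,
\[ \prod_i J(M_{H_i}) \sim \prod_j J(M_{H_j'}) \quad\text{if and only if}\quad \sum_i\chi_{H_i}=\sum_j\chi_{H_j'}. \]
\end{itemize}
\end{prop}

\nid The ``if'' part of (c) holds for every complex structure and is due to Kani and Rosen \cite{KaniRosen}. Indeed, equality of characters makes the rational permutation modules isomorphic, and
\[ H^1(M_H,\Q)=\Hom_{G^+}\big(\Q[G^+/H],H^1(X,\Q)\big) \]
as rational Hodge structures. For the converse we use a specialization argument of Serre, which was applied to endomorphisms of abelian varieties by Noot \cite{Noot}. It rests on the following form of Hilbert's irreducibility theorem.

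\begin{thm}[Serre]\label{Hilbert}
Let $U$ be a non-empty Zariski open subset of affine $d$--space over $\Q$, and let $\mathcal{W}$ be a lisse sheaf of free $\Z_\ell$--modules of finite rank on $U$. Consider the points $t\in U(\Q)$ for which $\Gal(\Qb/\Q)$ and $\piet(U,t)$ have the same image in the automorphism group of the stalk $\mathcal{W}_t$. These points are dense in $\R^d$.
\end{thm}

\nid The remaining rational points form a thin set by \cite[\S 10.6]{SerreMW}, and the complement of a thin set is dense in $\R^d$ by \cite[\S\S 3.4--3.5]{SerreGalois}.

\paragraph{1. A parameter space.}

Let $S_0$ be the $\Q$--variety that parametrizes smooth, tricanonically embedded curves of genus six in $\mathbf{P}^{24}$ with a marked point. It is smooth and geometrically irreducible \cite{DeligneMumford}, and it carries a universal pointed curve with fibers $(B_s,b_s)$. It is a $\PGL_{25}$--torsor over the moduli stack of pointed curves. As $\PGL_{25}(\C)$ is connected, the monodromy map from $\pi_1(S_0(\C),s)$ to the mapping class group $\Mod(B_s,b_s)$ is surjective.\smallskip\smallskip

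\nid Doubling a conformal structure on $\Sigma$ gives a real curve with a real point, and hence a point of $S_0(\R)$. Let $\Omega$ be its connected component in $S_0(\R)$. The topological type of a real curve is locally constant in families. So for every $s\in\Omega$ there is a homeomorphism $(B,b)\to(B_s,b_s)$ that carries $\tau$ to complex conjugation.\smallskip\smallskip

\nid A transcendence basis of the function field of $S_0$ gives a dense open subvariety $S\subset S_0$, an open subset $U$ of affine $d$--space, and a finite \'etale map
\[ \psi\colon S\longrightarrow U \]
over $\Q$. Let $D$ be its degree. Removing a proper subvariety from $S_0$ does not affect the surjectivity of the monodromy map. Since $S_0$ is smooth, $\Omega$ is Zariski dense, and so $\psi(\Omega\cap S(\R))$ is a non-empty open subset of $\R^d$. None of these choices depends on $m$.

\paragraph{2. Choosing the point.}

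Fix $m$. Let $\Lambda$ be the intersection of the kernels of all homomorphisms $\pi\to G^+$. It is a characteristic subgroup of finite index, and so it defines a pointed cover $Y_s\to B_s$ for every $s$. These covers form a family over $S$. To see this, note that the marked point splits the homotopy sequence of the universal curve, whose \'etale fundamental group is therefore $\widehat\pi\rtimes\piet(S)$ \cite[Expos\'e XIII, \S 4]{SGA1}. The open subgroup $\widehat\Lambda\rtimes\piet(S)$ defines the required family, together with a section.\smallskip\smallskip

\nid Let $\mathcal{V}$ be the lisse sheaf on $S$ with stalks $H^1(Y_s,\Z_2)$. A loop in $S(\C)$ acts on this stalk through the lift of its mapping class that fixes the marked point of $Y_s$. Apply Theorem \ref{Hilbert} to $\psi_*\mathcal{V}$ to obtain a rational point $t$ in $\psi(\Omega\cap S(\R))$, and choose $s\in\Omega\cap S(\R)$ above $t$. Then $s$ is algebraic, with $[\Q(s):\Q]\leq D$.\smallskip\smallskip

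\nid The stalk of $\psi_*\mathcal{V}$ at $t$ is the direct sum of the stalks of $\mathcal{V}$ at the points above $t$. The stabilizer of the summand $\mathcal{V}_s$ is $\piet(S,s)$ in $\piet(U,t)$, and it is $\Gal(\Qb/\Q(s))$ in $\Gal(\Qb/\Q)$. Consequently:
\begin{equation}\label{SameImage}
\Gal(\Qb/\Q(s)) \text{ and } \piet(S,s) \text{ have the same image in } \Aut H^1(Y_s,\Z_2).
\end{equation}
We identify $(B,b,\tau)$ with $B_s$, its marked point, and complex conjugation. Properties (a) and (b) then hold.

\paragraph{3. Proof of Proposition \ref{BaseCurve}.}

It remains to prove the ``only if'' part of (c). Since $\Lambda\subset\ker\rho$, each $M_H$ is covered by $Y_s$. We regard $H^1(M_H,\Q_2)$ as a subspace of $H^1(Y_s,\Q_2)$. All of these covers are defined over $\Qb$, and so is any isogeny between products of their Jacobians.\smallskip\smallskip

\nid Suppose we are given an isogeny as in (c). Choose a number field $E$ containing $\Q(s)$ over which the isogeny, the curves involved, and the maps to them from $Y_s$ are all defined. The isogeny induces an isomorphism
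\[ \Phi\colon \bigoplus_j H^1(M_{H_j'},\Q_2) \longrightarrow \bigoplus_i H^1(M_{H_i},\Q_2) \]
that commutes with $\Gal(\Qb/E)$.\smallskip\smallskip

\nid Let $h\in G^+$, let $\gamma$ be given by Lemma \ref{SimpleCurve}, and let $T$ be the Dehn twist about $\gamma$. The class of $T$ is the monodromy of a loop in $S(\C)$. By (\ref{SameImage}), the image of $\Gal(\Qb/E)$ has finite index in the image of $\piet(S,s)$. Hence, for some positive multiple $k$ of $[\pi:\Lambda]$, the pointed lift of $T^k$ acts on $H^1(Y_s,\Q_2)$ as an element of $\Gal(\Qb/E)$. For such $k$, this lift is the identity outside the preimage of the annulus about $\gamma$. It therefore restricts to $T_{H,k}$ on each $H^1(M_H,\Q_2)$. As $\Phi$ commutes with it, we obtain
\[ \sum_i \rank(T_{H_i,k}-1) = \sum_j \rank(T_{H_j',k}-1). \]
By Lemma \ref{Rank}, the function $\chi=\sum_i\chi_{H_i}-\sum_j\chi_{H_j'}$ has sum zero over $\langle h\rangle$. This holds for every $h\in G^+$. A permutation character takes the same value at all generators of a cyclic group, and so the same is true of $\chi$. Induction on the order of $h$ now gives $\chi(h)=0$ for all $h$. \qed

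\section{Proof of Theorems \ref{Sets} and \ref{Growth}}

\nid Let $m\geq 24$, and give $B$ the complex structure from Proposition \ref{BaseCurve}. The surfaces $M_f$ are defined over $\Qb$. By Proposition \ref{Isospectral}, they are mutually isospectral.

\paragraph{1. Distinct isogeny classes.}

By Proposition \ref{ManyCharacters}, there is a set $\mathcal{F}$ of at least $q^{\lfloor m/4\rfloor}/m$ maps $f$ whose characters $\chi_f$ are distinct. By Proposition \ref{BaseCurve}(c), the Jacobians $J(M_f)$ with $f\in\mathcal{F}$ are pairwise non-isogenous.

\paragraph{2. Conjugates of a cover.}

The following bound plays the role that the bound on commensurator conjugates plays in \cite{McReynolds}.

\begin{lemma}\label{FewConjugates}
For a fixed $f$, the curves $M_f^\sigma$ with $\sigma\in\Aut(\C)$ fall into at most $D\abs{G^+}^{12}$ isomorphism classes.
\end{lemma}

\begin{proof}
By Proposition \ref{BaseCurve}(b), there are at most $D$ possibilities for $B^\sigma$. Transporting the action of $G^+$ by $\sigma$, we see that $X^\sigma\to B^\sigma$ is an \'etale $G^+$--torsor, and that $M_f^\sigma=X^\sigma/H_f$. Such a torsor is determined by a homomorphism $\pi_1(B^\sigma)\to G^+$. As $B^\sigma$ has genus six, there are at most $\abs{G^+}^{12}$ of these.
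\end{proof}

\paragraph{3. Proof of Theorem \ref{Sets}.}

Galois isogeny of the Jacobians is an equivalence relation on $\mathcal{F}$. We have $J(M_f)^\sigma=J(M_f^\sigma)$, and each of these varieties is isogenous to $J(M_{f'})$ for at most one $f'\in\mathcal{F}$. By Lemma \ref{FewConjugates}, each equivalence class thus has at most $D\abs{G^+}^{12}$ elements. Since $\abs{G^+}\leq mq^3$, the number of classes is at least
\begin{equation}\label{Count}
\frac{q^{\lfloor m/4\rfloor-36}}{Dm^{13}}.
\end{equation}
The constant $D$ does not depend on $m$, and so (\ref{Count}) tends to infinity with $m$. Choosing one surface from each class proves the theorem. \qed

\paragraph{4. Proof of Theorem \ref{Growth}.}

The surfaces just chosen have genus $g_m$, given by (\ref{Genus}), and $\log_2 g_m=2m+O(\log m)$. By (\ref{Count}),
\[ \log_2\JD(g_m) \geq \frac{m^2}{4}-O(m) = \Big(\frac{1}{16}-o(1)\Big)(\log_2 g_m)^2, \]
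which is the asserted bound. \qed

\section{Endomorphism rings}

\nid In this section we prove Theorem \ref{Endomorphisms}, and then record what the Jacobians in our examples have in common.

\paragraph{1. Three twists over $\F_4$.}

Take $m=2$, so that $g_m=81$, and give $B$ the complex structure from Proposition \ref{BaseCurve}. Write $\F_4^\times=\set{1,\omega,\omega^2}$ and consider
\[ f_+(x)=0, \qquad f_0(x)=\omega x+\omega x^2, \qquad f_-(x)=x^2. \]
Using $\Tr(1)=0$ and $\Tr(\omega)=\Tr(\omega^2)=1$, we find the following values.
\[
\begin{array}{c|ccc|cc}
 & e_f(1) & e_f(\omega) & e_f(\omega^2) & S_f(1) & S_f(\omega) \\ \hline
f_+ & 1 & 1 & 1 & 2 & 2 \\
f_0 & 1 & 1 & -1 & 2 & 0 \\
f_- & 1 & -1 & -1 & 2 & -2
\end{array}
\]
By Lemma \ref{Character}, we have $\chi_{f_+}+\chi_{f_-}=2\chi_{f_0}$ and $\chi_{f_+}\neq\chi_{f_-}$. Let $J_+,J_0,J_-$ be the Jacobians of the three corresponding surfaces, which are isospectral by Proposition \ref{Isospectral}. Proposition \ref{BaseCurve}(c) gives
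\begin{equation}\label{Midpoint}
J_+\times J_- \sim J_0\times J_0, \qquad J_+\not\sim J_-.
\end{equation}

\paragraph{2. Proof of Theorem \ref{Endomorphisms}.}

By Poincar\'e reducibility, there are pairwise non-isogenous simple abelian varieties $A_i$ with
\[ J_+\sim\prod_i A_i^{a_i}, \qquad J_-\sim\prod_i A_i^{b_i}. \]
By (\ref{Midpoint}), the multiplicity of $A_i$ in $J_0$ is $(a_i+b_i)/2$, and $a_i\neq b_i$ for some $i$. If $r_i=\rank\End(A_i)$, then $\End(\prod_i A_i^{n_i})$ has rank $\sum_i r_in_i^2$. Therefore
\[ \rank\End(J_+)+\rank\End(J_-)-2\rank\End(J_0) = \frac12\sum_i r_i(a_i-b_i)^2>0. \]
So at least one of $J_+,J_-$ has an endomorphism ring of larger rank than that of $J_0$. \qed\smallskip\smallskip

\nid The rank of the endomorphism ring is unchanged by isogeny and by $\Aut(\C)$. This gives a second proof of Corollary \ref{False}, one that needs neither Proposition \ref{ManyCharacters} nor Lemma \ref{FewConjugates}.

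\paragraph{3. Mirror images.}

Let $\overline{M}$ denote the complex conjugate of a Riemann surface $M$.

\begin{prop}\label{Survives}
Fix $m$ and a complex structure on $B$ for which $\tau$ is anti-holomorphic. Then the isogeny class of $J(M_f)\times J(\overline{M_f})$ does not depend on $f$.
\end{prop}

\begin{proof}
Set $f'(x)=f(x)+\theta x$. By (\ref{Conjugation}), we have $vH_fv=H_{f'}$. Since $v$ acts anti-holomorphically on $X$, it identifies $M_{f'}$ with $\overline{M_f}$. As $\Tr(\theta)=1$, we have $S_{f'}=-S_f$, and so $\chi_f+\chi_{f'}$ is independent of $f$ by Lemma \ref{Character}. The claim now follows from the theorem of Kani and Rosen recalled after Proposition \ref{BaseCurve}.
\end{proof}

\nid Thus the Jacobians in each of our families differ from one another by replacing some of their simple factors with complex conjugates. Theorem \ref{Sets} shows that, in general, no single automorphism of $\C$ can carry out these replacements.

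\end{document}
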